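\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\sn}{\mathbf{s}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
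\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Isomorphisms of homogeneous ind-spaces]{On isomorphisms of flag ind-varieties of diagonal ind-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for the ind-varieties $\bG/\bP$, where $\bG$ is a diagonal ind-group of type A, such as $\GL(\sn)$, and $\bP$ is an arbitrary parabolic subgroup. Orthogonal and symplectic groups are included under a restriction on $\bP$. The main theorem states that every isomorphism between two such ind-varieties is a limit of embeddings which are equivariant under diagonal homomorphisms. This yields a complete invariant of $\bG/\bP$ and a description of its automorphism group. For locally simple groups we obtain a dichotomy: either $\bG/\bP$ determines the pair $(\bG,\bP)$, or it is homogeneous under a continuum of non-isomorphic diagonal ind-groups.
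\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite-dimensional flag variety $G/P$ determines its group. By a theorem of A.~Onishchik \cite{O}, the identity component of $\Aut(G/P)$ is the image of $G$, apart from a short list of exceptions. For the finitary ind-groups $\GL(\infty)$, $\SO(\infty)$, $\Sp(\infty)$, the analogues of flag varieties are the ind-varieties of generalized flags \cite{DP1}. Their automorphism groups are computed in \cite{IP}, and they are classified up to isomorphism in \cite{FP2}.

Much less is known for diagonal ind-groups \cite{BZ,DP2}. The basic examples are the groups $\GL(\sn)$, where $\sn$ is an infinite supernatural number: $\GL(\sn)$ is the limit of the groups $\GL(s)$, $s|\sn$, under the maps $x\mapsto\diag(x,\ldots,x)$. L.~Fresse and I.~Penkov \cite{FP1} discovered that many ind-varieties of generalized flags are homogeneous under all the groups $\GL(\sn)$, so that the literal analogue of Onishchik's theorem fails badly. They asked when two spaces $\bG/\bP$ and $\bG'/\bQ$, for non-isomorphic locally reductive ind-groups, are isomorphic as ind-varieties.

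We answer this question for diagonal ind-groups, by which we mean limits of products of classical groups (of not too small rank) under diagonal embeddings. In type A, and in particular for $\GL(\sn)$, the parabolic subgroups are arbitrary. For orthogonal and symplectic factors we exclude certain parabolic subgroups, see Definition \ref{D-nonspecial}. Some restriction of this kind is forced by Onishchik's exceptions. Our main result, Theorem \ref{T-main}, is the following: \emph{every isomorphism of ind-varieties $\bG/\bP\to\bG'/\bQ$ restricts to embeddings
\[G_n/P_n\hookrightarrow G'_m/Q_m\qquad(m\gg n)\]
which are equivariant under diagonal homomorphisms $G_n\to G'_m$.}

It follows that Onishchik's theorem does hold after a completion: two such groups acting on the same ind-variety have the same closure in its automorphism group (Corollary \ref{C-closure}). It also follows that $\bG/\bP$ is classified by a diagram of finite-dimensional linear data, and that $\Aut(\bG/\bP)$ is an extension of the automorphism group of the diagram by the closure of $\bG$ (Theorem \ref{T-class}). The $\sn$-graphs of \cite{FP1} are particular diagrams, while general diagrams have continuous parameters.

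The homomorphisms $G_n\to G'_m$ need not be compatible with each other. The reason is that a group can act in many ways on the part of a flag which stays constant, and this is the freedom exploited in \cite{FP1}. We show that there is no other reason. For locally simple groups, if the constant parts have bounded size then $\bG/\bP$ determines $(\bG,\bP)$. Otherwise it is homogeneous under a continuum of non-isomorphic diagonal ind-groups (Theorem \ref{T-dichotomy}). For the ind-grassmannians of $\GL(\sn)$ we make the classification numerical, and prove that each of them is $\GL(\sn)$-homogeneous either for exactly one $\sn$ or for all $\sn$ (Theorem \ref{T-grass}).

The results of \cite{IP,FP1,FP2} on isomorphisms rest on the theory of linear embeddings, see \cite{PTi}. The equivariance of most linear embeddings of grassmannians is proved in \cite{PTs}. That theory does not apply here, since our embeddings have arbitrarily large degree and the Picard group of the limit may be zero. We work instead with vector fields, and with the endomorphism algebras of families of flags. The passage from the main theorem to a classification is the intertwining argument of O.~Bratteli and G.~Elliott \cite{Br,E}. A similar scheme, with conjugacy classes of embeddings as invariants, is used by S.~Power \cite{Po} for limits of non-selfadjoint matrix algebras.

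Sections \ref{S2} and \ref{S3} contain definitions and finite-dimensional preliminaries. Section \ref{S4} is the core of the proof. In Section \ref{S5} we deduce the main theorem and the classification. The dichotomy is established in Section \ref{S6}, and ind-grassmannians are treated in Section \ref{S7}.

\section{Diagonal ind-groups and their flag ind-varieties}\label{S2}

\subsection{Definitions}
The ground field is $\C$. A \emph{classical group} is a finite product $H$ of groups $\SL(V)$, $\SO(V)$, $\Sp(V)$ with $\dim V\geq10$. We write $\h=\mathrm{Lie}\,H$. The \emph{natural modules} of $H$ are the spaces $V$ and $V^*$ attached to its factors; for an orthogonal or symplectic factor we identify $V^*$ with $V$. A module is \emph{diagonal} if it is a direct sum of natural and trivial modules. A homomorphism of classical groups $H\to H'$ is \emph{diagonal} if the natural modules of $H'$ are diagonal over $H$.

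A flag variety $Z=H/P$ is always considered together with its group $H$. A closed embedding $H/P\hookrightarrow H'/P'$ is \emph{diagonal} if it is equivariant under some diagonal homomorphism $H\to H'$.

A \emph{diagonal ind-group} is a union $\bG=\bigcup_nG_n$ of classical groups under diagonal inclusions. It is \emph{locally simple} if each $G_n$ has one factor. In that case the bound on $\dim V$ is no restriction when $\dim\bG=\infty$. A subgroup $\bP$ is \emph{parabolic} if, for a suitable such exhaustion, each $P_n=\bP\cap G_n$ is parabolic in $G_n$. We fix the exhaustion and call
\[\bX=\bG/\bP=\bigcup_nX_n,\qquad X_n=G_n/P_n,\]
a \emph{flag ind-variety}. Central tori act trivially on flag varieties, so the spaces $\GL(\sn)/\bP$ of \cite{FP1} are flag ind-varieties of $\SL(\sn)$.

\begin{definition}\label{D-nonspecial}
We call $H/P$ \emph{nonspecial} if
\begin{itemize}
\item for each factor $\SO(V)$ or $\Sp(V)$, the group $P$ stabilizes no line in $V$;
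\item for each factor $\SO(V)$, it stabilizes no isotropic subspace $S$ with $\dim S^\perp/S\in\{1,2\}$.
\end{itemize}
We call $\bX$ nonspecial if all $X_n$ are. No condition is imposed on the factors $\SL(V)$.
\hfill$\blacksquare$
\end{definition}

\emph{All flag varieties $H/P$ and flag ind-varieties below are assumed nonspecial.} Then the $P$-stable subspaces of a natural module $V$ form a chain
\begin{equation}\label{chain}
0=S_0\subsetneq S_1\subsetneq\ldots\subsetneq S_q=V.
\end{equation}
The quotients $S_i/S_{i-1}$, for all $V$ and $i$, are pairwise non-isomorphic nontrivial irreducible modules of a Levi subgroup of $P$. We also write $S_i$ for the corresponding subbundle of $V\otimes\mathcal{O}_Z$. A point of $Z$ is determined by the fibres of all these bundles. Forgetting one of them, with $0<i<q$, together with its annihilator, is a map with fibres of positive dimension.

\subsection{A grading element}
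Choose a maximal torus and a Borel subgroup $B$ inside $P$. Let $\gamma\in\h$ be the dominant element whose component in every factor is
\[\diag(1,1,1,1,0,\ldots,0,-1,-1,-1,-1).\]
For an $\h$-module $\Lambda$, let $\Lambda^+$ be the sum of the eigenspaces of $\gamma$ with eigenvalues $\geq0$.

\begin{lemma}\label{L-gamma}
Let $\Lambda$ be a finite-dimensional irreducible $\h$-module. The largest eigenvalue of $\gamma$ on $\Lambda$ is $0$ if $\Lambda$ is trivial, $1$ if $\Lambda$ is natural, and at least $2$ otherwise. In the last case $\dim\Lambda/\Lambda^+\geq2$.
\end{lemma}

\begin{proof}
The fundamental weights of the natural modules take the value $1$ on $\gamma$, and all other fundamental weights take values $\geq2$. The simple roots take the values $0$ and $1$. In the last case there are therefore at least two weights which are positive on $\gamma$. It remains to note that $\gamma$ is conjugate to $-\gamma$.
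\end{proof}

\section{On families of flags}\label{S3}

In this section $Z=H/P$ is fixed.

\subsection{Families and their linearizations}
A \emph{family} over $Z$ is a datum $M=(U;F_1,\ldots,F_{p-1})$, where $U$ is a finite-dimensional vector space and
\[0=F_0\subset F_1\subset\ldots\subset F_p=U\otimes\mathcal{O}_Z\]
are subbundles, not necessarily distinct. A morphism $M\to M'$ between families of the same length is a linear map $U\to U'$ sending $F_j(z)$ into $F'_j(z)$ for all $j$ and all $z\in Z$. This category is additive, its spaces of morphisms are finite-dimensional, and its idempotents split. Hence the Krull--Schmidt theorem holds.

A family with $p=2$ is a \emph{pair}, and we put $M_j=(U,F_j)$. The chain (\ref{chain}) defines the \emph{tautological family} of $V$, and the pairs $(V,S_i)$ with $0<i<q$ are the \emph{tautological pairs} of $Z$.

A family is \emph{constant} if no $F_j(z)$ depends on $z$. Put
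\[C_j=\bigcap_{z}F_j(z),\qquad D_j=\sum_zF_j(z).\]
The indecomposable constant families are the lines which enter the flag at some step $j\in\{1,\ldots,p\}$. The spaces of morphisms from this line to $M$, and from $M$ to it, are $C_j$ and $D_{j-1}^\perp$. Its multiplicity as a direct summand of $M$ is the rank of their pairing, namely
\begin{equation}\label{cj}
c_j(M)=\dim C_j/(C_j\cap D_{j-1}).
\end{equation}

A family is a morphism from $Z$ to a variety of flags in $U$. Let $T_M$ be the pull-back of the tangent bundle of that variety, and let $dM:T_Z\to T_M$ be the differential. An element $x\in\End U$ defines a section $[x]$ of $T_M$, which is zero exactly when $x\in\End M$. We say that $x$ \emph{induces} $\xi\in\h$ if $[x]=dM(\xi)$. The elements $(\xi,x)$ with this property form a Lie subalgebra $\fL(M)\subset\h\oplus\End U$.

We call $M$ \emph{homogeneous} if $\fL(M)\to\h$ is onto. A \emph{linearization} of $M$ is a representation $\rho$ of $\h$ on $U$ such that $\rho(\xi)$ induces $\xi$ for all $\xi$. Equivalently, $\rho$ makes $M$ equivariant under the simply connected cover of $H$. We call $M$ \emph{diagonal} if it has a linearization in which $U$ is a diagonal module.

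If $e\in\End M$ is an idempotent, the compression $x\mapsto exe$ defines a bundle map $T_M\to T_{eM}$ which carries $dM$ to $d(eM)$. In particular, direct summands of homogeneous families are homogeneous.

We use the Levi--Malcev theorem in the following form. A finite-dimensional Lie algebra $\fL$ has a Levi subalgebra, and any semisimple subalgebra is moved into a given Levi subalgebra by $\exp(\mathrm{ad}\,y)$ for some $y\in[\fL,\rad\fL]$. Such an element $y$ is nilpotent in every finite-dimensional representation. In particular, every homogeneous family has a linearization.

\begin{lemma}\label{L-lin}
Let $M=\bigoplus_NN\otimes K_N$ be homogeneous, where the families $N$ are indecomposable and pairwise non-isomorphic. Fix a linearization $\sigma_N$ of each $N$.

{\rm (a)} Every linearization of $M$ is conjugate, by a unipotent automorphism of $M$, to $\bigoplus\sigma_N\otimes\tau_N$ for some representations $\tau_N$ of $\h$ on $K_N$. We call it \emph{reduced} if all $\tau_N$ are trivial.

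{\rm (b)} If $M$ is diagonal, its reduced linearizations are diagonal. In any diagonal linearization, $\tau_N$ is trivial for all nonconstant $N$.

{\rm (c)} Suppose that $U$ has an orthogonal or symplectic form with $F_j^\perp=F_{p-j}$. Then $M$ has a reduced linearization preserving the form. Any two of these are conjugate by a unipotent isometry belonging to $\Aut M$.
\end{lemma}

\begin{proof}
The sum of the graph of $\bigoplus\sigma_N\otimes1$ and of $\bigoplus\mathfrak{sl}(K_N)$ is a Levi subalgebra of $\fL=\fL(M)$. This gives (a). It also shows that being reduced is independent of all choices: it means that the graph maps onto the ideal $\bar\h\subset\fL/\rad\fL$ complementary to the image of $\End M$.

If $N$ is nonconstant, then $\sigma_N$ is nontrivial. The largest eigenvalue of $\gamma$ is additive on tensor products, so (b) follows from Lemma \ref{L-gamma}.

In (c), the map $\theta(\xi,x)=(\xi,-x^*)$ is an involution of $\fL$ which fixes $\bar\h$ pointwise. Hence the preimage of $\bar\h$ in $\fL^\theta$ maps onto $\bar\h$, with solvable kernel. Its Levi subalgebras are exactly the graphs of the reduced linearizations preserving the form, and the Levi--Malcev theorem applies.
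\end{proof}

Thus direct summands of diagonal families are diagonal. Moreover, an embedding $Z\hookrightarrow Z'$ is diagonal if and only if every tautological family of $Z'$ is diagonal over $Z$.

\subsection{Diagonal families}

\begin{definition}
An \emph{array} is a finite-dimensional space $A$ with subspaces $A_{ij}$ ($1\leq i\leq q$, $0\leq j\leq p$) which weakly decrease in $i$, weakly increase in $j$, and satisfy $A_{i0}=0$, $A_{ip}=A$.
\hfill$\blacksquare$
\end{definition}

\begin{lemma}\label{L-array}
Let $U=U_0\oplus\bigoplus_VV\otimes A^V$, where $U_0$ is a trivial module and $V$ runs over the natural modules. The families linearized by this module are exactly those of the form
\begin{equation}\label{array}
F_j=U_{0j}\oplus\bigoplus_V\sum_iS_i\otimes A^V_{ij},
\end{equation}
where $(U_{0j})$ is a constant flag in $U_0$ and the $(A^V_{ij})$ are arrays. These data are uniquely determined.

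If $p=3$, the family is an equivariant direct sum of constant families and of families $(V;S,S')$, where $S\subset S'$ are members of {\rm(\ref{chain})}. If $p=2$, it is an equivariant direct sum of constant and tautological pairs.
\end{lemma}

\begin{proof}
By the properties of the chains (\ref{chain}), the image of the group algebra of $P$ in $\End(\C\oplus\bigoplus_VV)$ is the product of $\C$ and of the full block triangular algebras of these chains. Hence the $P$-submodules of $U$ are the subspaces of the form (\ref{array}). If $p\leq3$, each array consists of at most two chains of subspaces, and two chains have a common adapted basis.
\end{proof}

\begin{lemma}\label{L-hom}
The nonzero morphisms between tautological pairs are the following:
\begin{itemize}
\item the nonzero scalars $(V,S)\to(V,S')$, where $S\subset S'$;
\item the \emph{skew morphisms} $(V,S)\to(V^*,S^\perp)$ given by nonzero elements of $\bigwedge^2V^*$, where $S$ has rank one.
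\end{itemize}
Skew morphisms occur only for the factors $\SL(V)$.
\end{lemma}

\begin{proof}
The morphisms $(V,S)\to(V',S')$ form the annihilator of the $H$-submodule $R\subset V\otimes V'^*$ generated by $S\otimes S'^\perp$. The module $V\otimes V'^*$ is multiplicity free. Its constituents are the Cartan product, a trivial module if $V'=V$, and the nontrivial constituent of $\bigwedge^2V$ if $V'=V^*$.

The module $R$ always contains the Cartan product. Suppose that $V'=V^*$, and let $v_1,v_2$ be the first two vectors of a weight basis adapted to $B$. Unless $S$ and $S'^\perp$ are both the line $\C v_1$, the module $R$ contains $v_1\otimes v_2$ or $v_2\otimes v_1$, and hence the last constituent. The lemma follows.
\end{proof}

\begin{lemma}\label{L-Bott}
Let $N=(V;S,S')$, where $S\subset S'$ are members of {\rm(\ref{chain})}. Every global section of $T_N$ has the form $[x]$ with $x\in\End V$.
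\end{lemma}

\begin{proof}
By the projection formula, sections may be computed on any quotient flag variety of $Z$ over which the bundle is defined. For a factor $\SL(V)$, the claim is the fact that all vector fields on a variety of flags in $V$ come from $\mathfrak{sl}(V)$ \cite{Bo}.

Let $V$ be orthogonal or symplectic, and consider first one tautological pair $(V,S)$. By duality we may assume that $S$ is isotropic, of rank $k\geq2$. On the isotropic grassmannian, $S^*\otimes S$ is the sum of $\mathcal{O}$ and of the irreducible bundle with highest weight $\varepsilon_1-\varepsilon_k$. This weight has value $-1$ on the $k$-th simple coroot, so that bundle is acyclic by Bott's theorem \cite{Bo}. Thus $H^1(S^*\otimes S)=0$. As $H^0(S^*)=V^*$, the map $\End V\to H^0(S^*\otimes V/S)$ is onto.

We may now assume that $S$ and $S'$ are both proper and nonzero. A section of $T_N$ is determined by its components in $S^*\otimes V/S$ and $S'^*\otimes V/S'$. These are given by some $x,x'\in\End V$, and they agree as maps $S\to V/S'$. Hence $x'-x$ is a morphism $(V,S)\to(V,S')$. It is a scalar by Lemma \ref{L-hom}, so the section is $[x]$.
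\end{proof}

\section{Interlacing exhaustions}\label{S4}

Throughout this section we consider closed embeddings
\[Z_1\subset Z_2\subset Z_3\subset\cdots,\qquad Z_n=H_n/P_n,\]
such that each $Z_n\subset Z_{n+2}$ is equivariant under a fixed diagonal homomorphism $H_n\to H_{n+2}$. Nothing more is assumed about $Z_n\subset Z_{n+1}$. We prove in three steps that $Z_n\subset Z_{n+5}$ is diagonal.

\subsection{Homogeneity of two subspaces}

\begin{proposition}\label{P1}
Let $F\subset F'$ be two members of the tautological family of a natural module $U$ of $H_{n+3}$. Then $M=(U;F,F')$ is homogeneous over $Z_n$.
\end{proposition}

\begin{proof}
Over $Z_{n+1}$ the family $M$ is diagonal. By Lemma \ref{L-array} it is a direct sum of constant families and of families $N=(V;S,S')$. It suffices to show that each $N$ is homogeneous over $Z_n$.

An element $\xi\in\h_n$ defines a vector field on $Z_{n+2}$, and hence a section $dM(\xi)$ of $T_M$ over $Z_{n+2}$. Restrict this section to $Z_{n+1}$ and compress it to $T_N$. By Lemma \ref{L-Bott} the result is $[x]$ for some $x\in\End V$. Along $Z_n$ the vector field is tangent to $Z_n$, so there the compressed section equals $dN(\xi)$. Thus $x$ induces $\xi$ on $N|_{Z_n}$.
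\end{proof}

\subsection{Diagonality of one subspace}

\begin{proposition}\label{P2}
Every tautological pair of $Z_{n+3}$ is diagonal over $Z_n$.
\end{proposition}

\begin{proof}
Write $Z=Z_n$, $\h=\h_n$, $\h'=\h_{n+3}$. Let $M=(U,F)$ be the direct sum of all tautological pairs of $Z_{n+7}$. Over $Z_{n+3}$ we have an $\h'$-equivariant decomposition
\begin{equation}\label{dec}
M=\bigoplus_a(V_a,S_a),
\end{equation}
where $V_a$ is a natural or trivial module, and the cases $S_a=0$, $S_a=V_a$ are allowed. Every tautological pair of $Z_{n+3}$ occurs in (\ref{dec}). Indeed, $M$ is self-dual, so otherwise a pair and its dual would both be missing, and $Z_{n+3}\to Z_{n+7}$ would not be injective. Hence it suffices to prove that $M|_Z$ is diagonal.

By Proposition \ref{P1}, $M$ has a linearization over $Z_{n+4}$. Let $\rho$ be its restriction to $\h$. It normalizes the algebra $\cA=\End(M|_Z)$.

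\medskip\noindent
{\it Claim 1.} Every element of the image of $\h'$ in $\End U$ is the sum of an element of $\cA$ and of eigenvectors of $\mathrm{ad}\,\rho(\gamma)$ with eigenvalues $\geq-2$.

The maps
\[H^0(Z,T_{Z_{n+4}}|_Z)\xrightarrow{\ dM\ }H^0(Z,T_M)\hookleftarrow\End U/\cA\]
are $\h$-equivariant. An element of $\h'$ defines a vector field on $Z_{n+3}\subset Z_{n+4}$, so its class in $\End U/\cA$ lies in the image of $dM$. Now let $\Lambda$ be an irreducible submodule of $H^0(Z,T_{Z_{n+4}}|_Z)$. Evaluation at the base point is a nonzero $P_n$-map from $\Lambda$ to a quotient of $\h_{n+4}$. It is nonzero on the lowest weight vector, which generates $\Lambda$ under $B$. Since $H_n\to H_{n+4}$ is diagonal, the eigenvalues of $\gamma$ on $\h_{n+4}$ are $\geq-2$. The same therefore holds on $\Lambda$, and Claim 1 follows.

\medskip
Take a composition series of $U$ under the joint action of $\cA$ and $\rho(\h)$, and let $L=U'/U''$ be one of its factors. Derivations of $\cA$ preserve its radical and each simple factor of $\cA/\rad\cA$, and they are inner on these factors. Consequently
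\[L=\Lambda\otimes K,\]
where $\cA$ acts irreducibly on $K$, the Lie algebra $\h$ acts on both factors, and $\Lambda$ is an irreducible $\h$-module.

Let $e\in\cA$ be an idempotent, and let $\sigma$ be \emph{any} linearization of $eM$ over $Z$. Then $\sigma(\xi)-e\rho(\xi)e\in e\cA e$. This gives the following property.
\begin{itemize}
\item[$(*)$] The representation $\sigma$ preserves $eU'$ and $eU''$. On $eL=\Lambda\otimes eK$ it is the tensor product of $\Lambda$ with some representation on $eK$.
\end{itemize}

\noindent
{\it Claim 2.} The module $\Lambda$ is natural or trivial.

This claim implies the proposition. Indeed, if $eM$ is indecomposable then $\dim eK\leq1$ for every factor $L$, so by $(*)$ any linearization of $eM$ is diagonal.

Suppose that Claim 2 fails. Let $v\in\Lambda$ be a highest weight vector; its eigenvalue $\mu$ under $\gamma$ is at least $2$. Let $k\in K$ be an eigenvector for the largest eigenvalue $\kappa$ of $\gamma$ on $K$. Lift $v\otimes k$ to an eigenvector $u\in U'$ with eigenvalue $\mu+\kappa$. A bar will denote the class in $L$. We have
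\begin{equation}\label{bound}
\zeta\in\h'+\cA,\quad\zeta u\in U'\qquad\Longrightarrow\qquad\overline{\zeta u}\in\Lambda^+\otimes K.
\end{equation}
To see this, write $\zeta=\zeta_0+\zeta_1$ as in Claim 1, with $\zeta_0\in\cA$. Then $\overline{\zeta_0u}\in v\otimes K$. The vector $\zeta_1u\in U'$ involves only eigenvalues $\geq\mu+\kappa-2\geq\kappa$, so its class lies in $\Lambda^+\otimes K$. We shall construct an element $\zeta$ which violates (\ref{bound}).

The projections $e_a$ of (\ref{dec}) belong to $\cA$. Hence $U'=\bigoplus V'_a$ and $U''=\bigoplus V''_a$ for subspaces $V''_a\subset V'_a\subset V_a$. If $V_a=V_b$ and $S_a\subset S_b$, the identity map $V_a\to V_b$ belongs to $\cA$, and so
\begin{equation}\label{mono}
V'_a\subset V'_b,\qquad V''_a\subset V''_b.
\end{equation}
Write $u=(u_a)$. Choose $a$ with $u_a\notin V''_a$, in such a way that $S_a$ is minimal among the indices with this property and with the same module $V=V_a$. The pair $(V,S_a)$ is not constant, since otherwise $(*)$ would apply with $\sigma=0$. In particular $V$ is a natural module.

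For the indices $b$ with $V_b=V^*$, put $Y_b=(V'_b)^\perp\subset V$. By (\ref{mono}) these subspaces form a chain, to which we add $0$ and $V$. Let $Y$ be the smallest member of the chain with $u_a\in Y+V''_a$, and let $Y_-$ be its predecessor.

There is a linearization $\sigma$ of $(V,S_a)|_Z$ which preserves $Y$. This is clear if $Y=V$. If $Y=Y_b$, Proposition \ref{P1} provides a common linearization $\sigma$ of $(V,S_a)$ and $(V,S_b^\perp)$. Its dual linearizes $(V^*,S_b)$, and so preserves $V'_b$ by $(*)$.

The image of $Y\cap V'_a$ in $\Lambda\otimes e_aK$ is therefore $\sigma$-stable. It contains the nonzero tensor $\bar u_a=v\otimes e_ak$. By $(*)$, the translates of $\bar u_a$ under the simply connected cover of $H_n$ are nonzero decomposable tensors whose first factors span $\Lambda$. By Lemma \ref{L-gamma}, the image of $Y\cap V'_a$ in $(\Lambda/\Lambda^+)\otimes K$ has dimension at least two. Thus we can choose
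\[w\in Y\cap V'_a\quad\mbox{with}\quad\bar w\notin\Lambda^+\otimes K,\]
and, if $V$ is orthogonal or symplectic, with $w\perp u_a$.

Choose $\phi\in V^*$ which vanishes on $Y_-+V''_a$ and satisfies $\phi(u_a)=1$. Define $\beta\in\End V$ by $\beta(x)=\phi(x)w$. It has two properties.
\begin{itemize}
\item If $V_b=V$, then $\beta u_b\in V'_b$. Indeed, if $S_b\subsetneq S_a$, then $u_b\in V''_b\subset V''_a$ and $\beta u_b=0$. If $S_b\supset S_a$, then $w\in V'_a\subset V'_b$.
\item If $V_b=V^*$, then $\beta^*u_b\in V'_b$. Indeed, $\beta$ kills $Y_-$ and has image in $Y$, so it preserves every $Y_b$. Hence $\beta^*$ preserves $V'_b$.
\end{itemize}
For a factor $\SL(V)$, let $\zeta$ act by $\beta$ on the copies of $V$ in (\ref{dec}), by $-\beta^*$ on the copies of $V^*$, and by zero elsewhere. It differs from an element of $\h'$ by a linear combination of the projections $e_b$. For an orthogonal or symplectic factor, let $\zeta=\beta-\beta^*\in\h'$, and note that $\beta^*u_a=0$.

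In all cases $\zeta\in\h'+\cA$, $\zeta u\in U'$, and $e_a\zeta u=w$. This contradicts (\ref{bound}).
\end{proof}

\subsection{Diagonality of the whole flag}
A morphism of pairs $(U,F)\to(U',F')$ is \emph{negligible} if it factors through a constant pair. Equivalently, it is the sum of a linear map which kills $\sum_zF(z)$ and a linear map with image in $\bigcap_zF'(z)$. In the category of diagonal pairs over a flag variety, let $\cI$ be the ideal generated by the negligible morphisms and the skew morphisms.

Let $y$ be a morphism between two pairs with diagonal linearizations $\rho$ and $\rho'$. Decompose both pairs as in Lemma \ref{L-array} and apply Lemma \ref{L-hom} to the blocks of $y$. We obtain
\begin{equation}\label{comm}
\rho'(\xi)y-y\rho(\xi)\in\cI\qquad\mbox{for all }\xi.
\end{equation}

\begin{proposition}\label{P3}
The embedding $Z_n\subset Z_{n+5}$ is diagonal.
\end{proposition}

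\begin{proof}
Let $M=(U;F_1,\ldots,F_{p-1})$ be a tautological family of $Z_{n+5}$; we may assume $p\geq2$. By Proposition \ref{P2}, each pair $M_j$ has a diagonal linearization $\rho_j$ over $Z_{n+2}$. It restricts to a diagonal linearization over $Z_n$.

\medskip\noindent
{\it Claim.} For every $\xi\in\h_n$ there is $x\in\End U$ such that, over $Z_n$,
\begin{equation}\label{cong}
x-\rho_j(\xi)\in\cI(M_j,M_j)\qquad\mbox{for all }j.
\end{equation}

Put $x_j=\rho_j(\xi)$. Applying (\ref{comm}) to the identity map $M_j\to M_{j+1}$, we get $x_{j+1}-x_j\in\cI(M_j,M_{j+1})$ over $Z_{n+2}$.

Let $e$ run over the projections of $U$ onto its $H_{n+1}$-isotypic components. By (\ref{array}) they are endomorphisms of $M|_{Z_{n+1}}$. For $y\in\End U$ put $y^\natural=\sum_eeye$. We show that if $y\in\cI(M_j,M_{j+1})$ over $Z_{n+2}$, then $y^\natural$ is negligible over $Z_{n+1}$.

This is clear for negligible $y$. So let $y$ be a composition
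\[M_j\to(W,S)\to(W^*,S^\perp)\to M_{j+1},\]
where the middle arrow is skew and the first arrow is not negligible. By Lemma \ref{L-hom}, a tautological pair of rank one receives no nonzero morphism from another tautological pair. Hence $(W,S)$ is a summand of $M_j$, and it is diagonal over $Z_{n+1}$. As $S$ has rank one, the nonconstant part of $(W,S)|_{Z_{n+1}}$ is zero or a single tautological pair $(V,S')$ of rank one. In the first case $y$ is negligible over $Z_{n+1}$. In the second case, modulo negligible morphisms, $y$ factors over $Z_{n+1}$ as
\[M_j\to(V,S')\to(V^*,S'^\perp)\to M_{j+1}.\]
By Lemma \ref{L-hom} again, the first arrow is negligible on every isotypic component other than that of $V$. Dually, the last arrow has negligible projection to every isotypic component other than that of $V^*$. Here $V\not\cong V^*$, because $S'$ has rank one. Thus every $eye$ is negligible, as asserted.

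From now on we work over $Z_n$, and $C_j,D_j$ refer to $M|_{Z_n}$. We can write
\[x_{j+1}^\natural-x_j^\natural=y'_j+y''_j,\qquad y'_j(D_j)=0,\quad y''_j(U)\subset C_{j+1}.\]
Put $x=x_1^\natural+\sum_jy'_j$. Then
\[x-x_i^\natural=\sum_{j\geq i}y'_j-\sum_{j<i}y''_j\]
is a negligible endomorphism of $M_i$. Moreover, $x_i^\natural-x_i=\sum_e[e,x_i]e$ belongs to $\cI(M_i,M_i)$ by (\ref{comm}). The claim is proved.

\medskip
By (\ref{comm}), the claim does not depend on the choice of the diagonal linearizations $\rho_j$ over $Z_n$, and it passes to direct summands by compression. We may therefore replace $M|_{Z_n}$ by a nonconstant indecomposable summand, still denoted by $M$. We have to show that this summand is diagonal.

The elements $(\xi,x)$ satisfying (\ref{cong}) form a Lie subalgebra of $\fL(M)$ which maps onto $\h_n$. Levi's theorem gives a linearization $\sigma$ of $M$ with $\sigma(\xi)-\rho_j(\xi)\in\cI_j:=\cI(M_j,M_j)$ for all $j$.

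The ideal $\cI_j$ acts nilpotently on $D_j/C_j$. Indeed, negligible endomorphisms act by zero, and those which factor through a skew morphism lie in the radical of $\End M_j$. The representations $\sigma$ and $\rho_j$ preserve the filtration of $D_j/C_j$ by the powers of $\cI_j$, and they agree on its quotients. Hence $D_j/C_j$ is a diagonal module under $\sigma$.

Finally, $M$ has no constant summand, so $C_j\subset D_{j-1}$ for $1\leq j\leq p$ by (\ref{cj}). Each $D_j/D_{j-1}$ is thus a quotient of $D_j/C_j$. Since $D_0=0$ and $D_p=U$, the linearization $\sigma$ is diagonal.
\end{proof}

\section{Isomorphisms and automorphisms of flag ind-varieties}\label{S5}

\subsection{The main theorem}

\begin{theorem}\label{T-main}
Let $\bX=\bG/\bP=\bigcup X_n$ and $\bY=\bG'/\bQ=\bigcup Y_m$ be nonspecial flag ind-varieties of diagonal ind-groups, and let $\varphi:\bX\to\bY$ be an isomorphism of ind-varieties. For every $n$ and all sufficiently large $m$, the embedding $\varphi:X_n\hookrightarrow Y_m$ is diagonal.
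\end{theorem}

\begin{proof}
Identify $\bX$ with $\bY$ by $\varphi$. There are closed embeddings
\[X_n=X_{n_1}\subset Y_{m_1}\subset X_{n_2}\subset Y_{m_2}\subset\cdots.\]
By Proposition \ref{P3}, $X_n\subset Y_{m_3}$ is diagonal. Then so is $X_n\subset Y_m$ for $m\geq m_3$.
\end{proof}

Let $\overline{\bG}$ be the group of automorphisms of $\bX$ which coincide on each $X_n$ with some element of $\bG$, depending on $n$. It is the closure of the image of $\bG$ in $\Aut\bX$, for the topology of agreement on the subvarieties $X_n$.

\begin{corollary}\label{C-closure}
In the setting of Theorem \ref{T-main}, we have $\varphi\,\overline{\bG}\,\varphi^{-1}=\overline{\bG'}$.
\end{corollary}

\begin{proof}
Suppose that $\psi\in\overline{\bG}$ coincides on $X_n$ with $g\in G_k$, where $k\geq n$. The map $\varphi|_{X_k}$ is equivariant under a homomorphism $\rho:G_k\to G'_m$. Hence $\varphi\psi\varphi^{-1}$ coincides with $\rho(g)$ on $\varphi(X_n)$. This gives one inclusion, and the other follows by symmetry.
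\end{proof}

\begin{remark}
The word ``nonspecial'' cannot simply be omitted. The projective ind-space is homogeneous under $\SL(\infty)$ and under $\Sp(\infty)$. However, the inclusion $\mathbb{P}(V)\subset\mathbb{P}(V')$, for a nondegenerate subspace $V$ of a symplectic space $V'$ with $\dim V>2$, is not equivariant under any homomorphism $\SL(V)\to\Sp(V')$.
\hfill$\blacksquare$
\end{remark}

\subsection{Classification by diagrams}
Let $\cD$ be the category whose objects are the flag varieties $H/P$, and whose morphisms $H/P\to H'/P'$ are the $H'$-orbits of diagonal embeddings. Composition is well defined because the embeddings are equivariant.

\begin{definition}
The \emph{diagram} $\mathfrak{d}(\bX)$ is the sequence $X_1\to X_2\to\cdots$, considered as an ind-object of $\cD$. Thus
\[\Hom(\mathfrak{d}(\bX),\mathfrak{d}(\bY))=\varprojlim_n\varinjlim_m\Hom_\cD(X_n,Y_m).\]
An isomorphism of diagrams is represented by a sequence
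\[X_{n_1}\to Y_{m_1}\to X_{n_2}\to Y_{m_2}\to\cdots\]
in $\cD$, with increasing indices, in which the composition of any two consecutive arrows is the class of the inclusion. We call such a sequence an \emph{interlacing}.
\hfill$\blacksquare$
\end{definition}

\begin{theorem}\label{T-class}
Let $\bX=\bG/\bP$ and $\bY$ be nonspecial flag ind-varieties of diagonal ind-groups.

{\rm (a)} The ind-varieties $\bX$ and $\bY$ are isomorphic if and only if their diagrams are isomorphic.

{\rm (b)} There is an exact sequence
\[1\to\overline{\bG}\to\Aut\bX\to\Aut\mathfrak{d}(\bX)\to1.\]
\end{theorem}

\begin{proof}
By Theorem \ref{T-main}, an isomorphism of ind-varieties induces an isomorphism of diagrams, compatibly with composition. Conversely, choose embeddings $f_1,f_2,\ldots$ representing an interlacing. Successively multiply $f_{k+1}$ by an element of the group of its target, so that $f_{k+1}f_k$ becomes equal to the inclusion. The odd and the even terms then define mutually inverse morphisms of ind-varieties, which induce the given isomorphism of diagrams.

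Finally, an automorphism acts trivially on $\mathfrak{d}(\bX)$ exactly when its restriction to each $X_n$ is $G_m$-conjugate to the inclusion for some $m$. This is the definition of $\overline{\bG}$.
\end{proof}

\subsection{Diagrams in type A}
For factors $\SL(U)$, two embeddings are conjugate exactly when the corresponding families are isomorphic. The next statement therefore lists all morphisms of $\cD$ in type A. Call an array \emph{reduced} if it has no nonzero direct summand in which $A_{ij}$ is independent of $i$.

\begin{proposition}\label{P-symbol}
Formula {\rm(\ref{array})} gives a bijection between the isomorphism classes of diagonal families $(U;F_1,\ldots,F_{p-1})$ over $Z$ and the following data: the isomorphism class of a reduced array $A^V$ for each natural module $V$, and nonnegative integers $c_j=\dim U_{0j}/U_{0,j-1}$ for $1\leq j\leq p$.
\end{proposition}

\begin{proof}
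By Lemma \ref{L-lin}, a diagonal linearization fails to be reduced exactly when it has an equivariant constant summand with nontrivial action. By Lemma \ref{L-array}, this means that one of its arrays is not reduced. Reduced linearizations exist and are unique up to conjugacy. An equivariant isomorphism of families amounts to isomorphisms of the arrays and of the flags in $U_0$.
\end{proof}

Morphisms are composed by substituting one formula (\ref{array}) into another. Two arrays $A$ and $B$ contribute the array
\[(A\circ B)_{ik}=\sum_jA_{ij}\otimes B_{jk}\subset A\otimes B.\]
These contributions are summed over the natural modules of the middle group, and summands independent of $i$ are moved to the constant part. So in type A the criterion of Theorem \ref{T-class} is expressed entirely in terms of linear algebra.

\begin{example}
The E-graphs of \cite[Section 5]{FP1} correspond to direct sums of one-dimensional arrays, with one summand for each colour. Other arrays do occur. Let $Z$ be the variety of complete flags in $V=\C^q$, choose lines $\ell_1,\ldots,\ell_q\subset\C^2$, and put
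\[F_{2i-1}=S_{i-1}\otimes\C^2+S_i\otimes\ell_i,\qquad F_{2i}=S_i\otimes\C^2.\]
This is an embedding of varieties of complete flags, equivariant under $x\mapsto\diag(x,x)$. Its class in $\cD$ determines the configuration $(\ell_i)$ up to $\mathrm{PGL}(2)$. It comes from an E-graph only if the $\ell_i$ take at most two values. Iterating such embeddings produces Borel subgroups of $\GL(2^\infty)$.
\hfill$\blacksquare$
\end{example}

\section{Diagonal ind-groups acting on a given ind-variety}\label{S6}

In this section the ind-groups are locally simple and $\dim\bX=\infty$. For an embedding $Z\subset Z'$, let $M$ be the restriction to $Z$ of a tautological family of $Z'$, and put
\[c(Z,Z')=\max_jc_j(M),\]
where $c_j$ is given by (\ref{cj}). Replacing $M$ by its dual does not change this number.

\begin{definition}
We say that $\bX=\bigcup X_n$ has \emph{finite defect} if $\sup_mc(X_n,X_m)<\infty$ for some $n$, and \emph{infinite defect} otherwise.
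\hfill$\blacksquare$
\end{definition}

For diagonal embeddings $Z_1\subset Z_2\subset Z_3\subset Z_4$ of varieties of positive dimension, we have
\begin{equation}\label{c-mono}
c(Z_2,Z_3)\leq c(Z_1,Z_4).
\end{equation}
Indeed, constant summands survive restriction. Moreover, by (\ref{array}), $c$ isomorphic constant summands in the family of $Z_3$ give $c$ isomorphic nonzero constant summands in the family of $Z_4$.

\begin{theorem}\label{T-dichotomy}
Let $\bX=\bG/\bP$ be an infinite-dimensional nonspecial flag ind-variety of a locally simple diagonal ind-group.

{\rm (a)} Suppose that $\bX$ has finite defect. If $\bX\cong\bG'/\bQ$ for another such pair $(\bG',\bQ)$, then there is an isomorphism of ind-groups $\bG\to\bG'$ which maps $\bP$ onto $\bQ$.

{\rm (b)} Suppose that $\bX$ has infinite defect. Then $\bX$ is a flag ind-variety of a continuum of locally simple diagonal ind-groups with pairwise non-isomorphic Lie algebras.
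\end{theorem}

\begin{proof}
(a) Theorem \ref{T-main} gives diagonal embeddings $Z_1\subset Z_2\subset\cdots$ whose odd and even terms come from the two exhaustions. Let $H_k$ be the group of $Z_k$. After dropping finitely many terms, (\ref{c-mono}) shows that all the numbers $c(Z_k,Z_l)$ are bounded by a constant $c$. We may also assume that the natural modules of all $H_k$ have dimension greater than $c$.

A diagonal module of dimension at most $c$ is then trivial. By Lemma \ref{L-lin}\,(b), every diagonal homomorphism which makes $Z_k\subset Z_{k+2}$ equivariant is a reduced linearization. By parts (a) and (c) of that lemma, any two such homomorphisms are conjugate by an element of $H_{k+2}$ fixing $Z_k$ pointwise.

Let $f_k:Z_k\to Z_{k+1}$ be the given embeddings, equivariant under diagonal homomorphisms $\rho_k$. Successively modify $(f_{k+1},\rho_{k+1})$ by an element of $H_{k+2}$. As in Theorem \ref{T-class}, we can make $f_{k+1}f_k$ equal to the inclusion. By the previous paragraph, we can at the same time make $\rho_{k+1}\rho_k$ equal to the inclusion $H_k\subset H_{k+2}$. In the limit we get an isomorphism $\rho:\bG\to\bG'$ and a $\rho$-equivariant isomorphism $\bG/\bP\to\bG'/\bQ$. Hence $\rho(\bP)$ is conjugate to $\bQ$.

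(b) Fix $n<m$, and let $M$ be the family of $X_m$ restricted to $X_n$. Let $\rho$ be a reduced linearization of $M$ with values in $\mathrm{Lie}\,G_m$, and choose $j$ with $c_j(M)=c:=c(X_n,X_m)$. The $\rho$-invariant vectors of $C_j$ and of $D_{j-1}^\perp$ are paired with rank $c$. Choose spaces of invariant vectors $E\subset C_j$ and $E'\subset D_{j-1}^\perp$ which are in perfect duality and have dimension $\lfloor c/2\rfloor$.

If $G_m$ is orthogonal or symplectic, we can take $E$ and $E'$ isotropic. Indeed, here $D_{j-1}^\perp=C_{p+1-j}$, and by symmetry we may assume $j\leq p+1-j$. If the inequality is strict, then $E$ is isotropic, and $E'$ can be corrected by vectors of $E$. In the case of equality, we choose $E$ and $E'$ inside a nondegenerate space of invariant vectors of dimension $c$.

The algebra $\End E=E\otimes E'$ lies in $\End M$ and commutes with $\rho$. Embed $\mathfrak{sl}(E)$ in $\mathrm{Lie}\,G_m$ by $x\mapsto x$ in type A, and by $x\mapsto x-x^*$ otherwise. Add to $\rho$ a representation on $E$ which consists of $k$ natural modules and a trivial module. The result is another diagonal homomorphism $G_n\to G_m$ under which the \emph{same} embedding $X_n\subset X_m$ is equivariant. The number $d$ of natural summands has increased by $k$ or $2k$.

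As the defect is infinite, the range of $k$ is as large as we like for a suitable $m$. Thus $d$ can be given any prescribed residue modulo any prescribed odd number. Let $\Pi$ be a set of odd primes. We can choose $n_1<n_2<\cdots$ and homomorphisms $G_{n_i}\to G_{n_{i+1}}$ as above, so that each of the first $i$ odd primes divides the corresponding number $d_i$ exactly when it belongs to $\Pi$. The limit $\bG_\Pi$ acts transitively on $\bX$, with parabolic stabilizers.

The Dynkin index of an embedding of simple Lie algebras is a positive integer, and it is multiplicative under composition \cite{Dy}. For the $i$-th embedding above it equals $d_i$, $2d_i$ or $d_i/2$. Any two exhaustions of a Lie algebra by finite-dimensional simple subalgebras interlace, so the set of odd primes which divide infinitely many successive indices is an invariant of that Lie algebra. For $\mathrm{Lie}\,\bG_\Pi$ this set is $\Pi$.
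\end{proof}

\section{The case of ind-grassmannians}\label{S7}

Let $X_n=\Gr(k_n;V_n)$, where $\dim V_n=k_n+l_n\to\infty$ and $k_n,l_n\geq1$. Let $\bX$ be the limit of the embeddings
\begin{equation}\label{gr}
S\mapsto S^{\oplus d_n}\oplus\C^{a_n}\subset V_n^{\oplus d_n}\oplus\C^{a_n}\oplus\C^{b_n}=V_{n+1},\qquad d_n\geq1.
\end{equation}
By Lemma \ref{L-array}, every space $\GL(\sn)/\bP$ for which all $P_n$ are maximal parabolic subgroups has this form. Put $t_n=d_1\cdots d_{n-1}$ and
\[\Gamma=\bigcup_nt_n^{-1}\mathbb{Z},\qquad\Sigma^+=\Gamma\cap\bigcup_n[0,k_n/t_n],\qquad\Sigma^-=\Gamma\cap\bigcup_n[0,l_n/t_n].\]
This is a dimension group in the sense of \cite{E}, equipped with two scales. Passing to a subsequence multiplies the triple $(\Gamma,\Sigma^+,\Sigma^-)$ by a positive rational number.

\begin{theorem}\label{T-grass}
{\rm (a)} Two such ind-varieties $\bX$ and $\bX'$ are isomorphic if and only if there is $r\in\mathbb{Q}_{>0}$ with $r\Gamma=\Gamma'$ and $\{r\Sigma^+,r\Sigma^-\}=\{\Sigma'^+,\Sigma'^-\}$.

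{\rm (b)} If both $\Sigma^+$ and $\Sigma^-$ have a largest element, then $\bX$ is a flag ind-variety of $\GL(\sn)$ for exactly one infinite supernatural number $\sn$. Otherwise it is a flag ind-variety of $\GL(\sn)$ for every such $\sn$.
\end{theorem}

\begin{proof}
(a) By Lemma \ref{L-array}, a morphism $\Gr(k;\C^{k+l})\to\Gr(k';\C^{k'+l'})$ in $\cD$ is given by the multiplicities $(d,d^*)\neq(0,0)$ of the tautological pair and of its dual. They are subject only to
\[dk+d^*l\leq k',\qquad dl+d^*k\leq l'.\]
Composition is the multiplication of the expressions $d+d^*\epsilon$, where $\epsilon^2=1$. The embeddings (\ref{gr}) have $d^*=0$. Hence in an interlacing either all arrows have $d^*=0$, or all have $d=0$. Dualizing $\bX'$ exchanges these two cases, and it exchanges $\Sigma'^+$ with $\Sigma'^-$. In the first case the interlacing is itself a sequence of the form (\ref{gr}), so the two triples are proportional.

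Conversely, suppose that the triples are equal after scaling and possibly dualizing. Then each datum $(t_n^{-1}\mathbb{Z},k_n/t_n,l_n/t_n)$ of one sequence is dominated in all three entries by a datum of the other. This produces an interlacing, in which $d$ is the index of one cyclic group in the next. Now apply Theorem \ref{T-class}.

(b) If both scales have a largest element, then $a_n=b_n=0$ for large $n$. Thus $\bX=\GL(\sn)/\bP$ for some $\sn$, and $\bX$ has finite defect. Uniqueness follows from Theorem \ref{T-dichotomy}, because the groups $\SL(\sn)$ are pairwise non-isomorphic \cite[Section 2]{FP1}.

Otherwise, we may assume by duality that $\Sigma^-$ has no largest element. If $\Gamma$ is cyclic, then $\bX$ is an ind-grassmannian of $\GL(\infty)$, and these are $\GL(\sn)$-homogeneous for all $\sn$ by \cite[Theorem 6.1]{FP1}. Suppose that $\Gamma$ is not cyclic, and fix $\sn$. We construct a new sequence of grassmannians, with varieties of two-step flags in between.

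Suppose that we have $\Gr(k;V)$ with $\dim V=N=k+l$, a divisor $s$ of $\sn$ which divides $N$, and a positive integer $t$ such that
\[1/t\in\Gamma,\qquad k/t\in\Sigma^+,\qquad l/t\in\Sigma^-.\]
We also require $k/t=\max\Sigma^+$ if this maximum exists. To start, take $X_n$ with $n$ large, $t=t_n$ and $s=1$.

Choose a real number $y>0$ with $l/t+y<\sup\Sigma^-$. Put $x=0$ if $\Sigma^+$ has a largest element, and otherwise choose $x>0$ with $k/t+x<\sup\Sigma^+$. For a large multiple $s'$ of $s$ which divides $\sn$, put
\[e=\Big\lfloor\frac{s'}{N+t(x+y)}\Big\rfloor,\qquad a=s\Big\lfloor\frac{etx}{s}\Big\rfloor,\qquad b=s'-eN-a.\]
Then $a$ and $b$ are nonnegative multiples of $s$. As $s'\to\infty$, we have $a/(et)\to x$ and $b/(et)\to y$. Embed $\Gr(k;V)$ in a variety $Y'$ of two-step flags in $\C^{s'}=V^{\oplus e}\oplus\C^a\oplus\C^b$ by
\[S\mapsto\big(S^{\oplus(e-1)}\oplus\C^a,\ S^{\oplus e}\oplus\C^a\big).\]
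Next choose $d>e(e-1)$ with $1/(dt)\in\Gamma$. We can write $d=m_1(e-1)+m_2e$ with $m_1,m_2\geq1$. Put $m=m_1+m_2$, and embed $Y'$ in a grassmannian of $(\C^{s'})^{\oplus m}$ by
\[(F_1,F_2)\mapsto F_1^{\oplus m_1}\oplus F_2^{\oplus m_2}.\]
The composition of the two embeddings has the form (\ref{gr}), with multiplicity $d$. The new parameters are $t'=dt$, $N'=ms'$, and
\[\frac{k'}{t'}=\frac kt+\frac{ma}{dt},\qquad\frac{l'}{t'}=\frac lt+\frac{mb+m_1N}{dt}.\]
Since $1/e\leq m/d\leq1/(e-1)$, the two increments tend to $x$ and $y$ as $s'\to\infty$, uniformly in $d$. The first increment is zero when $x=0$. For large $s'$ the new data therefore satisfy our requirements, and we can iterate.

In the iteration, choose the numbers $s'$ so that they exhaust $\sn$, and the numbers $d$ so that the $1/t'$ generate $\Gamma$. Choose $x$ and $y$ so that $k'/t'$ and $l'/t'$ tend to $\sup\Sigma^+$ and $\sup\Sigma^-$. By (a), the limit is isomorphic to $\bX$. It is also the limit of the varieties $Y'$. Since $s$ divides $a$ and $b$, each embedding of one of these varieties in the next is equivariant under the strict diagonal embedding $\GL(s)\to\GL(s')$. Hence $\bX\cong\GL(\sn)/\bP$ for a parabolic subgroup $\bP$.
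\end{proof}

\begin{example}
The limit of the varieties $\Gr(2^n;\C^{2^{n+1}})$ under $S\mapsto S\oplus S$ has, up to scaling, $\Gamma=\mathbb{Z}[\frac12]$ and $\Sigma^\pm=\Gamma\cap[0,1]$. It is a flag ind-variety of $\GL(\sn)$ only for $\sn=2^\infty$. Replacing $\Sigma^-$ by $\Gamma\cap[0,\alpha)$, for real $\alpha>0$, gives a continuum of pairwise non-isomorphic ind-varieties. Each of them is a flag ind-variety of every $\GL(\sn)$.
\hfill$\blacksquare$
\end{example}

\section*{Outlook}

Two parts of the question of \cite{FP1} are not settled here. The first concerns the parabolic subgroups excluded in Definition \ref{D-nonspecial}, together with products involving factors of small rank. There the category $\cD$ has to be enlarged, at least by Onishchik's exceptional isomorphisms. The second concerns non-diagonal ind-groups. Our proof starts from the fact that a tautological pair at one level is a direct summand of a tautological pair at every later level, and this fails already for Veronese embeddings. It would be interesting to know for which non-diagonal ind-groups Corollary \ref{C-closure} remains true.

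\end{document}
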